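# A three-dimensional supersolid from arbitrarily weak radiation at the BCS-BEC crossover

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that radio-frequency radiation of arbitrarily small amplitude can make the BCS side of the BCS-BEC crossover a supersolid in three dimensions. Such an effect was previously predicted only in two dimensions, in a frequency window exponentially small in the inverse intensity. Our window is independent of the intensity and scales as the 4/3 power of the distance from the critical field separating the two sides. The calculation includes exchange and pairing of the quasiparticles and becomes asymptotically exact near that field. If the quasiparticles repel, or attract weakly, nothing else is required. For any stronger attraction a small uniaxial anisotropy is sufficient. The BEC side remains uniform.

*Introduction*— A paired Fermi gas evolves from the Bardeen-Cooper-Schrieffer (BCS) state to a Bose-Einstein condensate (BEC) of molecules with no singularity in its ground-state energy. The two regimes nevertheless have different fermionic excitations. Near a certain position $\varepsilon_b^c$ of the Feshbach resonance, called the critical field [1] or splitting point [2], the quasiparticle energy is $\Delta+\epsilon_k$, where

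$$\epsilon_k=\frac{\beta}{4}\left(k^4-2k_F^2k^2\right),\qquad k_F^2\propto\varepsilon_b^c-\varepsilon_b,\qquad \Lambda\equiv\frac{\beta k_F^4}{4},\tag{1}$$

with $\beta>0$ and $\hbar=1$. On the BEC side $k_F^2<0$ and $\epsilon_k$ is increasing. On the BCS side $\epsilon_k$ has a minimum $-\Lambda$ on the sphere $k=k_F$.

Lemonik, Aleiner and Altshuler [1] proposed to expose this difference with radiation that transfers one of the paired species to a third, noninteracting state $f$. Each absorbed photon creates an $f$ atom and a quasiparticle $\gamma$. In the rotating frame,

$$H_0=\sum_{\mathbf k}\left[\epsilon_k\gamma^\dagger_{\mathbf k}\gamma_{\mathbf k}+\epsilon^f_kf^\dagger_{\mathbf k}f_{\mathbf k}+F\left(f_{-\mathbf k}\gamma_{\mathbf k}+{\rm h.c.}\right)\right],\qquad \epsilon_k^f=\frac{k^2}{2m}+d .\tag{2}$$

Here $F>0$ is the amplitude, $d$ is the detuning from the threshold at $k=0$, and $m$ is the atomic mass. Only one spin component of $\gamma$ is involved, and $N_\gamma=N_f$. Reference [1] predicted a supersolid on the BCS side in two dimensions. That prediction rests on a logarithmic divergence absent in three dimensions, and its range of detunings is proportional to $\exp(-{\rm const}\,\Lambda^2/F^2)$.

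We remove both restrictions by following the rotating-frame ground state past the threshold $d=\Lambda$, where a thin shell of quasiparticles is filled. In three dimensions the problem has the small parameter

$$\zeta=\frac{k_F}{\pi^2\beta mn},\tag{3}$$

where $n$ is the atomic density. It vanishes at the critical field, whatever the strength of the atomic interaction. In this limit the quasiparticle interaction contains one nonuniversal constant $\sigma$, positive for attraction. For $\zeta\to0$ and $0<F\ll\Lambda$ we obtain the following.

(i) For $\sigma\le0$ the ground state is a supersolid at least when

$$1.10<\frac{2m(\Lambda-d)}{k_F^2\,[(1-\sigma)\zeta]^{2/3}}<1.37 .\tag{4}$$

This window is independent of $F$ and proportional to $(\varepsilon_b^c-\varepsilon_b)^{4/3}$. A window survives for small $\sigma>0$.

(ii) For every $\sigma>0$, translational invariance is broken in a window with the same scaling, possibly by phase separation. A uniaxial anisotropy of relative size $O(\zeta^2)$ produces a supersolid.

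(iii) The BEC side stays uniform.

By a supersolid we mean that a periodically modulated superfluid has lower energy than all uniform states and all their macroscopic mixtures. As in Refs. [1,2], we work within the low-energy theory and exclude first-order transitions to states outside it, such as the polarized normal gas.

The closest earlier work concerns polarized gases. Son and Stephanov [2] minimized the energy of the same shell over uniform superflows, at $\sigma=0$. They found a Fulde-Ferrell state [3], followed by an isotropic Sarma state [4]. Yang and Sachdev [5] discovered that the density response of a thin shell peaks at a wave number near its thickness. They found no instability there and a stable uniform state in three dimensions. Their calculation takes the exchange vertex at zero momentum transfer and omits the coupling to superflow; we keep the full vertex and this coupling.

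The same peak drives a spin density wave in two-dimensional annular Fermi seas [6]. Periodic superflow [7] and a Peierls instability of Bogoliubov quasiparticles [8] have been predicted at edges of superconductors. The Larkin-Ovchinnikov supersolid proposed at unitarity [9] is a different state, with nodes in the pair amplitude.

*Interaction of the quasiparticles*— Near the critical field the quasiparticles are much slower than sound. Density fluctuations then produce a contact attraction $\propto\gamma^\dagger\gamma^\dagger\gamma\gamma$, which vanishes for a single spin component. The static-lattice calculation of Ref. [1] keeps the direct part of this term, which is cancelled by the exchange part. We therefore need a different mechanism.

The leading interaction has two gradients (Supplement A):

$$H_{\rm int}=-\frac1{2mn}\int d^3r\left[:\!\mathbf j_L^2\!:+\,\sigma\,(\gamma\nabla\gamma)^\dagger\!\cdot(\gamma\nabla\gamma)\right].\tag{5}$$

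Here $\mathbf j_L$ is the curl-free part of the quasiparticle momentum density, including its spatial mean. The first term comes from the superflow $-\mathbf j_L/mn$ and is fixed by Galilean invariance. The second is the only local term allowed at this order, and it defines $\sigma$.

*Closing the gap by radiation*— We first solve Eq. (2) to all orders in $F$, in any dimension. In the basis $(\gamma_{\mathbf k},f^\dagger_{-\mathbf k})$ it is a $2\times2$ matrix with diagonal entries $\epsilon_k,-\epsilon_k^f$ and off-diagonal entry $F$. At $N_\gamma=N_f$ the ground state is gapped if and only if some energy $E$ separates the two bands, that is,

$$D(k)\equiv(\epsilon_k-E)(\epsilon^f_k+E)+F^2>0\quad\text{for all }k.\tag{6}$$

On the BEC side this can always be satisfied. For $d\ge0$ take $E=0$. For $d<0$ take $E=\epsilon_{k_1}$, where $\epsilon_{k_1}+\epsilon^f_{k_1}=0$, so that both factors change sign at $k_1$.

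Interactions do not make this state nonuniform. The quasiparticles fill a ball of radius $k_1$, whose density of states is at most $1/(2\pi^2\beta k_1)$. The vertex (5) is of order $k_1^2/mn$. Their product is small wherever Eq. (1) applies, and the density and current responses of a ball have no divergence to compensate for this. For $\sigma>0$ an exponentially weak pairing is possible, but it is uniform. This gives (iii).

On the BCS side $D$ is a cubic in $x=k^2$. When the gap just closes, both bands touch $E$. They do so at different $k$, since their direct splitting is at least $2F$. A nonnegative cubic on $x\ge0$ with two distinct zeros is proportional to $x(x-x_*)^2$.

Write $\epsilon^f_k+E=(x-2\tau k_F^2)/2m$. Matching coefficients gives $x_*=(1+\tau)k_F^2$, $E=-\Lambda(1-\tau)^2$, and

$$F^2=\frac{\Lambda k_F^2}{m}\,\tau(1-\tau)^2,\qquad d=\Lambda(1-\tau)^2-\frac{k_F^2}{m}\,\tau .\tag{7}$$

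The two zeros belong to different bands when $\epsilon^f_k+E$ has opposite signs at them, which requires $0<\tau<1$.

The curve (7) bounds a lobe in the $(d,F)$ plane. Its interior is gapless, because the bands overlap at $F=d=0$. Its exterior is gapped, as the choice $E=-\Lambda$ shows for $d>\Lambda$. The lobe exists for $F^2<4\Lambda k_F^2/27m$, and at small $F$ it spans $-k_F^2/m<d<\Lambda$. Its upper edge, $d\simeq\Lambda-F^2/\Lambda$, is the shifted threshold of Ref. [1].

*The thin shell and its supersolid state*— Just inside the upper edge, the $f$ atoms fill a small ball and the quasiparticles fill a thin shell around $k=k_F$. The shell is detuned from the $f$ band by about $k_F^2/2m$, and the $f$ Fermi surface is detuned from the $\gamma$ band by about $\Lambda$. Corrections in $F$ are therefore regular and vanish for $F\ll\Lambda$. In this limit the radiation only equilibrates the two populations.

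We measure $p=k-k_F$ and all wave numbers, the quasiparticle density, and the energy in the respective units

$$p_0=\zeta k_F,\qquad \rho_0=\zeta k_F^3/\pi^2,\qquad \mathcal E_0=4\zeta^2\Lambda .\tag{8}$$

Let $\langle\cdots\rangle$ be the average over directions $\hat{\mathbf k}$, let $c=\hat k_z$, and write $\int\equiv\langle\int dp/2\rangle$. From the Wigner occupation $\nu$ and the pair amplitude $\alpha$ of the quasiparticles, form

$$\rho=\int\nu,\qquad \mathbf J=\int\hat{\mathbf k}\,\nu,\qquad \mathbf P=\int\hat{\mathbf k}\,\alpha .$$

At chemical potential $h$, measured from the band bottom, the grand potential is the spatial average of

$$\Omega=\int(p^2-h)\nu-\frac12\left[\sigma\rho^2-\sigma\mathbf J^2+\mathbf J_L^2+\sigma|\mathbf P|^2\right].\tag{9}$$

This contains all direct, exchange and pairing contractions of Eq. (5). Its relative error is $O(\zeta\ln\zeta^{-1})$ (Supplement A). For a uniform state $\mathbf J_L=\mathbf J$.

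The $f$ atoms form a free gas whose density equals the mean shell density $\bar\rho\rho_0$. Minimizing the total energy over $\bar\rho$ gives

$$\Lambda-d=\frac{k_F^2}{2m}(6\zeta\bar\rho)^{2/3}+\mathcal E_0h .\tag{10}$$

The last term is negligible. Thus any interval of $\bar\rho$ corresponds to an $F$-independent interval of detunings proportional to $k_F^{8/3}$.

Let $\sigma\le0$, so that pairing can only raise the energy. We first find the best uniform state. The isotropic shell $|p|<\bar\rho$ is stationary at $h=\bar\rho^2-\sigma\bar\rho$. Any uniform state with $t(\hat{\mathbf k})=\int\nu\,dp/2$ has kinetic energy at least $\langle t^3\rangle/3$. Its excess over the isotropic shell is therefore

$$\delta\Omega\ge\frac{\langle(t-\bar\rho)^2(t+2\bar\rho)\rangle}{3}-\frac\sigma2(\rho-\bar\rho)^2-\frac{1-\sigma}{2}J^2\ge\left(2\bar\rho-\frac{1-\sigma}2\right)J^2 .\tag{11}$$

We used $t\ge0$ and Bessel's inequality $\langle(t-\bar\rho)^2\rangle\ge3J^2$. For $\bar\rho\ge(1-\sigma)/4$, no uniform state or mixture of uniform states lies below the isotropic shell.

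This bound already suffices for a supersolid. The result of Ref. [2] extends it to $\bar\rho>0.19(1-\sigma)$, as shown in Supplement B.

Next we show that the isotropic shell is unstable at a finite wave number. Take as a trial state the Fermi sea in the field of a longitudinal superflow wave, which adds $2Ac\cos qz$ to the quasiparticle energy. Since $q\ll k_F$, this field leaves $\hat{\mathbf k}$ unchanged and shifts $p$ by $\pm qc$. Each direction is then a one-dimensional Fermi gas, with susceptibility

$$\chi(Q)=\frac1{2Q}\ln\left|\frac{Q+2\bar\rho}{Q-2\bar\rho}\right|,\qquad Q=qc .\tag{12}$$

The induced $\mathbf J$ is longitudinal. The first-order density cancels between $\hat{\mathbf k}$ and $-\hat{\mathbf k}$. Using $-\tfrac12(1-\sigma)J_z^2\le W^2/[2(1-\sigma)]+WJ_z$ with $W=2A\cos qz$, we obtain

$$\delta\Omega\le A^2\left[\frac1{1-\sigma}-\frac{S(q/2\bar\rho)}{2\bar\rho}\right]+o(A^2),\tag{13}$$

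$$S(y)\equiv2\bar\rho\,\langle c^2\chi(qc)\rangle=\frac1{2y^3}\left[y+\frac{y^2-1}2\ln\left|\frac{y+1}{y-1}\right|\right].\tag{14}$$

The logarithmic singularity of $\chi$ is integrable. The resonant directions, an interval of width $O(A)$ in $c$, contribute only $O(A^3\ln A^{-1})$.

A uniform flow probes $S(0)=1/3$. At finite wave number $S$ is larger: $S(1)=1/2$ and $S(15/14)>0.536$. The wave therefore lowers the energy whenever $\bar\rho<0.268(1-\sigma)$. In the range

$$0.19<\frac{\bar\rho}{1-\sigma}<0.268\tag{15}$$

a periodic state lies below the best uniform state. Inserting this range in Eq. (10) gives Eq. (4).

The state carries no net mass current, because superflow and quasiparticle momentum cancel locally. The density $\rho$, which is the spin polarization of the paired species, is modulated at $2q$ (Supplement B). The wave number is of order $\zeta k_F$.

Both competing energies are continuous in $\sigma$ at zero; Eq. (S.3) below controls the pairing term. The strict inequality therefore persists for small $\sigma>0$, which completes (i).

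*Attractive quasiparticles*— The exchange of density fluctuations contributes to $\sigma$ with the attractive sign [10], so this case is likely to matter in atomic gases. The quasiparticles can now form $p$-wave pairs.

A uniform state of density $\bar\rho$, paired or not, has energy per particle at least

$$-(\pi\sigma/12)^2-\tfrac12\max(1,\sigma)\,\bar\rho$$

(Supplement B). A macroscopic drop of the isotropic shell has energy per particle $\rho^2/3-\sigma\rho/2$, which reaches $-3\sigma^2/16$. Hence no uniform state is the ground state for

$$0<\bar\rho<0.23\,\sigma^2/\max(1,\sigma).\tag{16}$$

This argument does not distinguish a crystal from phase separation.

To obtain a crystal, add to $\epsilon_k$ a small uniaxial term $-\lambda\mathcal E_0k_z^2/k_F^2$ with $\lambda>0$. Its size relative to the $k^2$ term in Eq. (1) is only $2\lambda\zeta^2$. In Eq. (9) it replaces $p^2$ by $p^2-\lambda c^2$.

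At $\bar\rho=\sqrt\lambda/2$ the Fermi surface is $p=\pm\sqrt\lambda\,c$. These are two equal spheres displaced by $2\sqrt\lambda$ along $z$, so the nesting is perfect. The density-wave and pairing susceptibilities both diverge as squared logarithms, with the same leading coefficient. The next order decides between them.

Let $\Omega_0$ be the grand potential of this Fermi sea at $h=-\sigma\sqrt\lambda/2$, and let $L=4\lambda^{1/4}/\sqrt\sigma$. Supplement C shows that, up to factors $1+O(1/L)$,

$$\Omega_{\rm stripe}-\Omega_0\le-\lambda^{3/2}Le^{-2L},\qquad \Omega_{\rm uniform}-\Omega_0\ge-\frac4{e^2}\,\lambda^{3/2}Le^{-2L}.\tag{17}$$

The second bound covers all uniform states, including those with superflow or with pairs of finite total momentum.

Since $4/e^2<1$, the stripe wins for every $\sigma>0$ once $\lambda$ exceeds a constant $\lambda_0(\sigma)$ that is independent of $F$ and $\zeta$. The ground-state energy and the convex envelope of the uniform energies are continuous in $\bar\rho$. The inequality therefore holds on an interval of $\bar\rho$, and Eq. (10) converts it into a window of detunings. This completes (ii).

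*In conclusion*, arbitrarily weak radiation breaks translational invariance on the BCS side of the critical field in three dimensions, over a range of frequencies that stays finite as the amplitude goes to zero. The mechanism is a Peierls instability between the inner and outer surfaces of the quasiparticle shell, and it survives exchange. The calculation also applies to an undriven polarized gas, where it shows that part of the Sarma phase of Ref. [2] is a supersolid.

We have not determined the optimal lattice or computed $\sigma$ for a particular gas. The ordering energy is at most of order $\mathcal E_0$ at fixed $\sigma$, so low temperatures are required. The time needed to reach the ground state grows as $F\to0$, and its kinetics remain open.

## Supplemental material: effective theory and energy bounds

*A. Derivation of Eqs. (5) and (9)*— At fixed atomic chemical potential, the hydrodynamic Lagrangian [1,2] for the density fluctuation $\delta n$, the condensate phase $\theta$ and the driven quasiparticles is

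$$\mathcal L=-\delta n\,(\partial_t\theta+\Delta'\gamma^*\gamma)-\frac{E''}2\delta n^2-\frac{n(\nabla\theta)^2}{2m}-\frac{\mathbf j\cdot\nabla\theta}{m}+\gamma^*(i\partial_t-\epsilon_{-i\nabla})\gamma .\tag{S.1}$$

Here $\Delta'=\partial\Delta/\partial n$, and $E''$ is the second density derivative of the ground-state energy density. Fixing the atom number instead shifts $d$ by $O(\rho_0)\propto k_F^4$, which is negligible in Eq. (10).

Integrating out $\delta n$ gives $(\partial_t\theta+\Delta'\gamma^*\gamma)^2/2E''$, in which $(\gamma^*\gamma)^2=0$. The frequency transferred by a quasiparticle is $\omega\lesssim\beta k_F^3q$. The coupling to $\partial_t\theta$ is therefore smaller than the coupling to $\nabla\theta$ by a factor of order $m\beta k_F^2$, and retardation is negligible. Eliminating the static $\theta$ gives the first term of Eq. (5).

Gradient corrections to Eq. (S.1) and short-range scattering give local vertices. Antisymmetry and rotational invariance leave only $(\mathbf k_1-\mathbf k_2)\cdot(\mathbf k_3-\mathbf k_4)$ at second order in momenta. This is the second term of Eq. (5). The factor $e^{-i\theta}$ that accompanies $F$ can be absorbed into $f$, and it generates only derivative couplings of the same type.

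Wick's theorem gives for the local operator

$$\langle\gamma^\dagger\gamma\rangle\langle\nabla\gamma^\dagger\!\cdot\nabla\gamma\rangle-\mathbf j^2-\tfrac14\left(\nabla\langle\gamma^\dagger\gamma\rangle\right)^2+|\langle\gamma\nabla\gamma\rangle|^2 ,$$

where brackets here denote quantum averages. On the shell this equals $k_F^2\rho_0^2(\rho^2-\mathbf J^2+|\mathbf P|^2)$ to leading order in $\zeta$. The exchange and pairing contractions of $\mathbf j_L^2$ contain the vertex $(k^2-k'^2)/2|\mathbf k-\mathbf k'|$, which vanishes on the sphere. With $\epsilon_k\simeq-\Lambda+\beta k_F^2(k-k_F)^2$ and the units (8), we obtain Eq. (9).

To estimate the corrections, consider a loop carrying total momentum or momentum transfer $K\gg p_0$. Its intermediate states lie near the intersection of two spheres of radius $k_F$ displaced by $K$. In terms of the two dimensional radial momenta, the measure is of order $k_F^2\,dp_1dp_2/K$ and the denominator is $\beta k_F^2(p_1^2+p_2^2)$. The loop thus changes the vertex by the relative amount

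$$\frac{k_F^2}{mn}\,\frac{k_F^2}{K}\,\frac{\ln(K/p_0)}{\beta k_F^2}\sim\frac{p_0}{K}\ln\frac K{p_0},\tag{S.2}$$

in agreement with the ladder sums of Ref. [5]. Averaging over $K\lesssim k_F$ gives $\zeta\ln\zeta^{-1}$. States far from the shell only renormalize the constants.

Loops are of order unity only for $K\lesssim p_0$, and these are the chains summed by the fields $\rho$, $\mathbf J$ and $\mathbf P$. A volume $p_0^{-3}$ contains of order $\zeta^{-2}$ quasiparticles, so these fields are classical as $\zeta\to0$.

*B. Isotropic shell*— At $\sigma=0$ and $h=\bar\rho^2$, minimizing over occupations in a uniform Doppler field $Wc$ gives

$$\frac{W^2}2-\frac2{15W}\left[(\bar\rho^2+W)^{5/2}-(\bar\rho^2-W)_+^{5/2}\right].$$

After rescaling, this is the function in Eq. (11) of Ref. [2], whose parameter is $h_{\rm SS}=(15\bar\rho/4)^2$. That work found that its global minimum is at $W=0$ for $h_{\rm SS}>0.502$, that is, for $\bar\rho>0.189$.

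For $\sigma<0$, the term $-\sigma(\rho-\bar\rho)^2/2$ is nonnegative and vanishes in the isotropic state. The remaining functional reduces to the case $\sigma=0$ on rescaling $p$ by $1-\sigma$. This gives the lower limit in Eq. (15).

For the density modulation, second-order perturbation theory in $cA\,e^{iqz}$ gives the harmonic $e^{2iqz}$ the amplitude

$$\frac{c^2A^2}{Q^3}\int_{-\bar\rho}^{\bar\rho}\frac{dp}2\left[\frac2{2p+Q}-\frac1{2p+2Q}\right]=\frac{A^2}{q^2}\left[\chi(Q)-\chi(2Q)\right],$$

with principal values understood. Now $\int_0^{2\bar\rho}\chi\,dQ=\pi^2/8$ and $\int_0^\infty\chi\,dQ=\pi^2/4$. For $q\ge2\bar\rho$ it follows that $\langle\chi(qc)\rangle\ge\pi^2/8q>\langle\chi(2qc)\rangle$. The density harmonic is therefore nonzero.

For uniform paired states, $|\alpha|^2\le\nu(1-\nu)\le\nu$. The Cauchy-Schwarz inequality gives, for any $b>0$,

$$|\mathbf P|^2\le\frac{\pi}{6\sqrt b}\int(p^2+b)\,\nu .\tag{S.3}$$

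Choosing $b=(\pi\sigma/12)^2$ and using $|\mathbf J|\le\rho$ gives the bound that precedes Eq. (16).

*C. Anisotropic shell*— Rescale $p$ by $\sqrt\lambda$ and $\Omega$ by $\lambda^{3/2}$. Set

$$\xi_0=p^2-c^2,\qquad u=\frac{\sigma}{\sqrt\lambda}=\frac{16}{L^2},\qquad u'=\frac{1-\sigma}{\sqrt\lambda}.$$

With $\nu_0$ the Fermi sea $\xi_0<0$, states with longitudinal $\mathbf J$ have

$$\Omega-\Omega_0=\int\xi_0(\nu-\nu_0)-\frac u2\left(\rho-\tfrac12\right)^2-\frac{u'}2J^2-\frac u2|\mathbf P|^2 .\tag{S.4}$$

Below, $C$ and $C'$ are positive constants that may depend on $\sigma$ but not on $L$.

For the stripe, group each state $0<p<2|c|$ with the state $p-2|c|$. Exactly one member of each group is occupied in $\nu_0$. Half their energy difference is $x=2|c|(p-|c|)$.

In each group, fill the lower eigenstate in the potential $-2A\cos2z$. The mean density is unchanged, and $\mathbf J=\mathbf P=0$. Completing the square in the density term gives

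$$\Omega-\Omega_0\le\frac{A^2}u-\int_0^1\frac{dc}{2c}\int_0^{2c^2}\!dx\left(\sqrt{x^2+A^2}-x\right).$$

The inner integral is $\tfrac12A^2[\ln(4c^2/A)+\tfrac12]+O(A^4/c^4)$. Keeping only $c>\sqrt A$, we find

$$\Omega-\Omega_0\le\frac{A^2}{16}\left[L^2-\left(\ln\frac4A+\frac12\right)^2+C\right].\tag{S.5}$$

The choice $A=4e^{-L}$ gives the first bound in Eq. (17).

For uniform states, linearize the density and current terms of Eq. (S.4) with fields $V$ and $\mathbf W$. If $u'\le0$, drop the current term and set $\mathbf W=0$. Define

$$\xi=\xi_0-V-\mathbf W\cdot\hat{\mathbf k},\qquad X=|V|+|\mathbf W|,$$

and let $s$ be the absolute deviation of $\nu$ from the Fermi sea $\xi<0$. Then $\Omega-\Omega_0$ is bounded below by the minimum of

$$\frac{V^2}{2u}+\frac{W^2}{2u'}-\int(X-|\xi_0|)_++B,\qquad B=\int|\xi|s-\frac u2|\mathbf P|^2 .\tag{S.6}$$

The density of states of $\xi_0$ is at most $C\ln(2+1/|\xi_0|)$. The first three terms are therefore at least $C'L^2X^2-Ce^{-C'L^2}$.

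For pairs of any total momentum, $|\alpha|^2\le s(1-s)$. Take any $\Gamma>0$ and put $R=\sqrt{\xi^2+\Gamma^2}$. Expanding $R\,[s-(R-|\xi|)/2R]^2\ge0$ gives

$$|\xi|s\ge R|\alpha|^2-\frac{(R-|\xi|)^2}{4R}.$$

By the Cauchy-Schwarz inequality, $|\mathbf P|^2\le\kappa\int R|\alpha|^2$, where $\kappa$ is the maximum of $\int(\mathbf a\cdot\hat{\mathbf k})^2/R$ over unit vectors $\mathbf a$. Thus

$$B\ge-\int\frac{(R-|\xi|)^2}{4R}\qquad\text{whenever}\quad u\kappa\le2 .\tag{S.7}$$

Suppose first that $X>L^{-2}$. Rescaling the $p$ integrals shows that $\kappa\le C\Gamma^{-1/2}$ and that the integral in Eq. (S.7) is at most $C\Gamma^{3/2}$, for all $V$ and $\mathbf W$. Taking $\Gamma\propto u^2$ gives $B\ge-CL^{-6}$. The expression (S.6) is then positive for large $L$.

Now let $X\le L^{-2}$. At fixed azimuth and $|c|\le1/2$, write $c^2+V+\mathbf W\cdot\hat{\mathbf k}=\mu_0+\tilde c^{\,2}$. Here $\mu_0=O(X)$, $\tilde c=c+O(X)$ and $d\tilde c/dc=1+O(X)$. Directions with $|c|>1/2$ are nonsingular. At small $\xi$ the density of states for this azimuth is therefore

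$$\frac{1+O(X)}4\ln\frac4{|\xi+\mu_0|}+O\left(X^{1/2}+|\xi|^{1/2}\right).$$

Inserting the weight $1-c^2$ replaces $4$ by $4/e$ inside the logarithm.

Both $1/R$ and $(R-|\xi|)^2/4R$ decrease with $|\xi|$. By the rearrangement inequality, their integrals against the logarithm are largest at $\mu_0=0$. For $\ln\Gamma^{-1}=L+O(1)$ we obtain

$$\kappa\le\frac18\ln^2\frac8{e\Gamma}+C,\qquad \int\frac{(R-|\xi|)^2}{4R}\le\frac{\Gamma^2}{16}\left(\ln\frac1\Gamma+C\right).\tag{S.8}$$

The first bound includes the azimuthal average $1/2$ for $\mathbf a\perp z$. A component $a_z$ multiplies the squared logarithm by $1-a_z^2$ and adds at most $C|a_z|L$, so it changes only the constant. The second bound uses $\int d\xi\,(R-|\xi|)^2/4R=\Gamma^2/4$.

The condition $u\kappa\le2$ is met by $\Gamma=(8/e)\,e^{-L}[1+O(1/L)]$. Equations (S.6)–(S.8) then give the second bound in Eq. (17).
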